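\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\unif}{\mathbf{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\title{Implementing Social Choice Functions with No-Regret Learners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer fixes a finite mechanism, and $n$ agents whose preferences it does not know play that mechanism repeatedly. The agents are only assumed to have sublinear external regret. Which social choice functions can the designer guarantee? This is the problem of \emph{full implementation in coarse correlated equilibrium}. With lotteries and off-path transfers, Maskin monotonicity is known to be the right condition for Nash and for correlated equilibrium. We determine what remains of this theory for no-regret agents. First, for every $n\ge2$, \emph{every} social choice function is virtually implementable, although the arbitrarily small fines of Abreu and Matsushima no longer suffice. Second, for $n\ge4$, a responsive social choice function is exactly implementable if and only if it is Maskin monotonic. Third, neither hypothesis can be dropped: the equivalence fails for responsive functions when $n\in\{2,3\}$, and for general functions for every $n\ge2$. We also prove a revelation principle that makes implementability decidable in all cases. Our mechanisms adapt the sandboxing payments of \citet{Zhang23} to a designer who does not know the game.
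\end{abstract}

\tableofcontents

\section{Introduction}

A mechanism with one good equilibrium may have many bad ones. Implementation theory asks when a designer can remove them all, without knowing the agents' preferences. Its two basic answers are well known. Exact implementation is governed by the monotonicity condition of \citet{Maskin99}. If the designer tolerates a small probability of a wrong outcome, then anything can be implemented \citep{Matsushima88,AbreuSen91,AM92}. Both answers assume that the agents know each other's preferences and reason strategically about them.

We replace that assumption by a much weaker one. The mechanism is played many times, and no agent does much worse than its best fixed message in hindsight. An agent can ensure this with no knowledge of anyone else's preferences. The possible limits of such play are the \emph{coarse correlated equilibria} (CCE), so the designer must make all of these good. The closest existing result, by \citet{BCS25}, handles correlated equilibria. It therefore covers agents with no \emph{swap} regret, a property that standard algorithms such as multiplicative weights do not guarantee. To our knowledge, the implementation problem for external regret has remained open.

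The difficulty is that a CCE can put weight on strictly dominated messages \citep{VZ13}. An agent who profits from correlation in some rounds can afford mistakes in others. The classical arguments, which rule out bad messages one after another, then break down.

Our starting point is an idea that \citet{Zhang23} use to steer learners in a \emph{known} game. They \emph{sandbox} each player with payments that cancel an unwanted part of its incentives and vanish at the target. A small bonus then converts low regret into obedience. We show that an agent can be sandboxed without knowing its utility, by charging it for the outcome at the value that the \emph{other} agents attribute to it.

\subsection{Summary of our Results}

There are finitely many states and alternatives, and utility is quasilinear. A social choice function $f$ assigns a lottery to each state. A mechanism \emph{implements} $f$ if, at every state, every CCE yields the prescribed lottery and no transfers. We begin with a reduction that applies to every environment.

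\begin{theorem*}[Informal version of Theorem~\ref{th:revelation}]
If $f$ is implementable, then it is implementable by a mechanism in which each agent just names a state. Implementability is decidable.
\end{theorem*}

This reduction shows that the small fines of \citet{AM92} cannot work for no-regret agents, even approximately (Proposition~\ref{prop:fines}). With larger transfers off the equilibrium path, however, their conclusion survives.

\begin{theorem*}[Informal version of Theorem~\ref{th:virtual}]
For all $n\ge2$ and $\delta>0$, every social choice function can be implemented up to an error probability of $\delta$.
\end{theorem*}

Exact implementation is more delicate. Maskin monotonicity is still necessary, but it ceases to be sufficient. Following \citet{BMT11}, call $f$ \emph{responsive} if it is injective.

\begin{theorem*}[Informal version of Theorems~\ref{th:three} and~\ref{th:everyn}]
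For every $n\ge2$, some Maskin monotonic function is not implementable. For $n\in\{2,3\}$, this is true even of a responsive function.
\end{theorem*}

Our main positive result covers the one case that these counterexamples leave.

\begin{theorem*}[Informal version of Theorem~\ref{th:exact} and Corollary~\ref{cor:responsive}]
For $n\ge4$, a responsive function is implementable if and only if it is Maskin monotonic. In that case, truthful reporting can be made the unique CCE at every state.
\end{theorem*}

In both positive results, agents with regret $R(T)$ produce a wrong outcome or a transfer in only $O(R(T))$ of $T$ rounds. The hidden constant depends on the environment (and on $\delta$), and we do not optimize it. Table~\ref{tab:summary} collects the results. For the entries marked ``no'', Theorem~\ref{th:revelation} gives an exact test, but we do not have a closed-form condition.

\begin{table}[ht]
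\centering
\caption{Which classical implementation theorems hold for no-regret agents?}
\label{tab:summary}
\begin{tabular}{l|cc}
 & $n\in\{2,3\}$ & $n\ge4$\\ \toprule
Every $f$ is virtually implementable & yes (Theorem~\ref{th:virtual}) & yes (Theorem~\ref{th:virtual})\\
Monotonicity suffices for responsive $f$ & no (Theorem~\ref{th:three}) & yes (Corollary~\ref{cor:responsive})\\
Monotonicity suffices for all $f$ & no (Theorem~\ref{th:everyn}) & no (Theorem~\ref{th:everyn})\\ \bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

\paragraph{Implementation by finite mechanisms}
\citet{CKSX22} prove that, with lotteries and off-path transfers, Maskin monotonicity characterizes implementation in mixed Nash equilibrium by finite mechanisms. \citet{BCS25} extend the sufficiency result to correlated equilibrium. Rationalizable implementation is studied by \citet{BMT11} and \citet{CKSX21}. \citet{AM92} obtain virtual implementation by iterated strict dominance. None of these guarantees passes to CCE, since a CCE need not be supported on rationalizable messages.

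Every correlated equilibrium is a CCE, so our positive results are stronger than their counterparts for correlated equilibrium where they apply. Our negative results show that the theorems of \citet{CKSX22} and \citet{BCS25} cannot be extended to CCE in full. We borrow two devices from this literature: letting an agent challenge a false consensus \citep{Maskin99}, and eliciting an agent's type with a low-probability lottery \citep{AM92}.

\paragraph{Steering with payments}
\citet{MT04} make a target profile dominant by promising payments that are not made at the target. \citet{Zhang23} develop this into a method for steering no-regret learners, and observe that it can make the target the only CCE. In both papers the designer knows the utilities. \citet{ZLCS25} remove this assumption by letting a principal adapt its payments over time and learn the game. Our designer neither knows the utilities nor adapts. It commits to one mechanism, which must work at every state.

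\paragraph{Mechanisms for adaptive agents}
Implementation under specific adjustment dynamics is studied by \citet{Cabrales99} and \citet{CS11}. Work on the price of total anarchy bounds the welfare of all CCE of a given game \citep{BHLR08}, whereas we prescribe the outcome itself. \citet{Hartline26} surveys the economic differences between external and swap regret. Our use of linear programming duality follows \citet{HS89}, \citet{NM90}, \citet{Myerson97} and, for CCE, \citet{NR10}. The way we eliminate transfers is a multi-agent analogue of cyclic monotonicity \citep{Rochet87}.

\section{Preliminaries}

There are $n\ge2$ agents, indexed by $[n]=\{1,\dots,n\}$, a set $A$ of $d$ alternatives, and a finite set $\Theta$ of at least two states. At state $\theta$, agent $i$ has a utility vector $u_i^\theta\in\R^A$. It values a lottery $y\in\Delta(A)$ together with a transfer $t\in\R$ at $u_i^\theta\cdot y+t$. Adding a constant to $u_i^\theta$ changes nothing, and we call $u_i^\theta$ modulo constants the \emph{type} of $i$ at $\theta$. Distinct states differ in the type of some agent. We identify an alternative with the lottery concentrated on it, and write $\unif$ for the uniform lottery.

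\begin{definition}
A \emph{mechanism} consists of finite message sets $M_1,\dots,M_n$, an outcome function $g:M\to\Delta(A)$ on $M=\prod_iM_i$, and transfer functions $t_i:M\to\R$. It is \emph{direct} if $M_i=\Theta$ for all $i$. At state $\theta$, agent $i$ has payoff $U_i^\theta(m)=u_i^\theta\cdot g(m)+t_i(m)$.
\end{definition}

In a direct mechanism, $\bar b$ denotes the profile in which everyone reports the state $b$. We write $\bar b[i\to\theta]$ for the profile in which $i$ reports $\theta$ and everyone else reports $b$.

A \emph{coarse correlated equilibrium} at $\theta$ \citep{MV78} is a distribution over $M$ such that $\E[U_i^\theta(m_i',m_{-i})-U_i^\theta(m)]\le0$ for all $i$ and all $m_i'\in M_i$. Every mixed Nash equilibrium is a CCE, so a CCE always exists. The \emph{regret} of agent $i$ along a sequence $m^{(1)},\dots,m^{(T)}$ is
\[
\max_{m_i'\in M_i}\sum_{t=1}^T\bigl[U_i^\theta(m_i',m_{-i}^{(t)})-U_i^\theta(m^{(t)})\bigr].
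\]
If all regrets are at most $o(T)$, then every limit point of the empirical distribution of play is a CCE. Conversely, any sequence whose empirical distribution converges to a CCE has regrets at most $o(T)$.

\section{The Implementation Problem}

Fix a \emph{social choice function} $f:\Theta\to\Delta(A)$.

\begin{definition}[Implementation for no-regret agents]
A profile $m$ is \emph{correct at $\theta$} if $g(m)=f(\theta)$ and $t_i(m)=0$ for all $i$. A mechanism \emph{implements} $f$ if, at every state $\theta$, every CCE is supported on profiles that are correct at $\theta$.
\end{definition}

Equivalently, the fraction of incorrect rounds vanishes along every no-regret sequence. We next state Maskin's condition in the form it takes with transfers.

\begin{definition}
Agent $i$ \emph{exposes $b$ at $\theta$} if the vector $w=u_i^\theta-u_i^b$ satisfies $\max_aw(a)>w\cdot f(b)$. The function $f$ is \emph{Maskin monotonic} if some agent exposes $b$ at $\theta$ whenever $f(b)\ne f(\theta)$. It is \emph{separating} if some agent exposes $b$ at $\theta$ whenever $b\ne\theta$.
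\end{definition}

Thus $i$ exposes $b$ at $\theta$ exactly when some lottery and transfer is no better for $i$ than $f(b)$ at state $b$, but strictly better at state $\theta$. For responsive functions, monotonic and separating mean the same thing. The usual necessity argument applies unchanged.

\begin{proposition}[After \citealp{Maskin99}]\label{prop:necessary}
Suppose that a mechanism implements $f$ and that no agent exposes $b$ at $\theta$. Then every Nash equilibrium at $b$ is a Nash equilibrium at $\theta$. In particular, every implementable function is Maskin monotonic.
\end{proposition}
\begin{proof}
A Nash equilibrium at $b$ yields $f(b)$ and no transfers. Let a deviation of agent $i$ yield the expected lottery $y$ and expected transfer $t$. Then $u_i^b\cdot y+t\le u_i^b\cdot f(b)$. Since $i$ does not expose $b$, also $(u_i^\theta-u_i^b)\cdot y\le(u_i^\theta-u_i^b)\cdot f(b)$. Adding the two inequalities shows that the deviation is unprofitable at $\theta$. The equilibrium is therefore correct at both states, and $f(b)=f(\theta)$.
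\end{proof}

Implementation can always be certified by a weighted sum of regrets. Given a direct mechanism and weights $\lambda_i(\theta)\ge0$, define
\begin{equation}\label{eq:phi}
\Phi(\theta;x)=\sum_{i=1}^n\lambda_i(\theta)\bigl[U_i^\theta(\theta,x_{-i})-U_i^\theta(x)\bigr],\qquad \theta\in\Theta,\ x\in\Theta^n.
\end{equation}
Call the direct mechanism \emph{certified} by these weights if $\Phi(\theta;x)\ge0$ always, with equality only when $x$ is correct at $\theta$. Since $\Phi(\theta;\bar\theta)=0$, the truthful profile of a certified mechanism is correct.

\begin{theorem}[Revelation principle]\label{th:revelation}
A function $f$ is implementable if and only if it has a certified direct mechanism. A certified mechanism implements $f$, and agents with regret at most $R(T)\ge0$ play it incorrectly in $O(R(T))$ rounds. If $f$ is implementable with transfers in $[-P,P]$, then it has a certified mechanism with transfers in $[-P,P]$.
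\end{theorem}
\begin{proof}
In a certified mechanism, a CCE at $\theta$ has $\E\,\Phi(\theta;x)\le0$, so it is supported on correct profiles. Similarly, $\sum_t\Phi(\theta;x^{(t)})\le R(T)\sum_i\lambda_i(\theta)$. Every incorrect round contributes at least the smallest positive value of $\Phi$ to the left side.

Conversely, let some mechanism implement $f$, and fix $\theta$. The linear program that maximizes the probability of an incorrect profile over all CCE has value $0$. By duality, there are multipliers $z_i(m_i')\ge0$ such that, for all $m\in M$,
\[
\sum_i\sum_{m_i'}z_i(m_i')\bigl[U_i^\theta(m_i',m_{-i})-U_i^\theta(m)\bigr]\ \ge\ \mathbf 1\{m\text{ is incorrect at }\theta\}.
\]
Write $z_i=\lambda_i(\theta)\sigma_i^\theta$ with $\sigma_i^\theta\in\Delta(M_i)$, chosen arbitrarily if $z_i=0$. Define a direct mechanism that, on reports $x$, returns the expected lottery and transfers under independent messages $m_i\sim\sigma_i^{x_i}$. Taking expectations above shows that $\Phi(\theta;x)$ is at least the probability that $m$ is incorrect at $\theta$. So the direct mechanism is certified. Averaging preserves any bound on the transfers.
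\end{proof}

Being certified is a finite Boolean combination of polynomial inequalities in $g$, $t$ and $\lambda$. For rational inputs, implementability is therefore decidable in the existential theory of the reals.

How large must the transfers be? With three or more agents, \citet{AM92} need only arbitrarily small fines. No-regret agents require more.

\begin{proposition}\label{prop:fines}
Let $A=\{0,1\}$ and $\Theta=\{\theta,\theta'\}$. At $\theta$, every agent values alternative $0$ at $1$ and alternative $1$ at $0$; at $\theta'$ these values are reversed. Suppose that $f$ selects alternative $1$ with probability at least $1-\delta$ at $\theta$ and at most $\delta$ at $\theta'$, where $\delta<1/2$. If $f$ is implementable with transfers in $[-P,P]$, then $P>(1-2\delta)/(2n)$.
\end{proposition}
\begin{proof}
Take a certified mechanism with transfers in $[-P,P]$ and start from the profile $\bar\theta'$. While the current profile $x$ is incorrect at $\theta$, we have $\Phi(\theta;x)>0$. Hence some agent strictly gains, at state $\theta$, by switching its report to $\theta$. Such a switch raises the probability of alternative $1$ by less than $2P$. After at most $n$ switches the profile is correct at $\theta$, so $1-2\delta<2nP$.
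\end{proof}

\section{Virtual Implementation}\label{sec:virtual}

We start with approximate implementation. It is the simpler problem, and it introduces most of the tools needed for the exact one. In this section and in Section~\ref{sec:upper}, we normalize each $u_i^\theta$ to have coordinate sum zero, so that equal types are equal vectors.

\begin{theorem}\label{th:virtual}
Let $n\ge2$, and suppose that every lottery $f(\theta)$ has full support. Then $f$ has a certified direct mechanism in which $\bar\theta$ is the unique CCE at every state $\theta$. In particular, $(1-\delta)f+\delta\unif$ is implementable for every social choice function $f$ and every $\delta\in(0,1)$.
\end{theorem}

We first reduce the task to the design of an outcome function, and then construct one.

\subsection{Eliminating the Transfers}

Consider a random tuple $X=(X_0,X_1,\dots,X_n)$ of states. Think of $X_0$ as the true state and of $X_i$ as the report of agent $i$. We write $X_{-i}$ for $(X_j)_{j\in[n]\setminus\{i\}}$, which does not include $X_0$.

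\begin{definition}
The law of $X$ is \emph{balanced} if, for every $i\in[n]$, the profiles $(X_0,X_{-i})$ and $(X_i,X_{-i})$ have the same distribution. Let $\cB$ be the polytope of balanced laws that give probability zero to constant tuples. For an outcome function $g:\Theta^n\to\Delta(A)$ and $\mu\in\cB$, let
\[
G_i(\mu)=\E_\mu\bigl[u_i^{X_0}\cdot\bigl(g(X_0,X_{-i})-g(X_i,X_{-i})\bigr)\bigr].
\]
\end{definition}

Under a balanced law, no transfer function changes an agent's expected gain from switching to the truth. The next lemma shows that these laws are the only obstacle. It is proven in Appendix~\ref{app:transfers}.

\begin{lemma}\label{lem:transfers}
Let $g(\bar\theta)=f(\theta)$ for all $\theta$. Suppose that, for every vertex $\mu$ of $\cB$, the vector $(G_1(\mu),\dots,G_n(\mu))$ is nonzero and its first nonzero entry is positive. Then there are transfers with which $g$ is a certified mechanism for $f$ and $\bar\theta$ is the unique CCE at every $\theta$.
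\end{lemma}

We will use two elementary properties of balanced laws.

\begin{lemma}\label{lem:balanced}
Let $(X_0,\dots,X_r)$ be balanced, with $r\ge2$, and let $h$ be any function on $\Theta$.
\begin{enumerate}
\item[(a)] The probability $\Pr[h(X_i)\ne h(X_j)]$ is the same for all pairs $0\le i<j\le r$.
\item[(b)] If $h$ takes values in $\{0,1\}$, then $(h(X_0),\dots,h(X_r))$ is exchangeable.
\end{enumerate}
\end{lemma}
\begin{proof}
The tuple $Y=(h(X_0),\dots,h(X_r))$ is balanced. For distinct $i,j\ge1$, balance at $i$ and at $j$ gives $\Pr[Y_0\ne Y_j]=\Pr[Y_i\ne Y_j]=\Pr[Y_i\ne Y_0]$, which proves (a). For (b), we have $\Pr[Y_0=1,Y_{-i}=z]=\Pr[Y_i=1,Y_{-i}=z]$ for all $z$. Subtracting $\Pr[Y_0=Y_i=1,Y_{-i}=z]$ shows that the law is invariant under swapping positions $0$ and $i$. These swaps generate all permutations.
\end{proof}

The \emph{level} of a nonconstant tuple of states is the least $k$ such that its entries do not all give agent $k$ the same type. The level of $\mu\in\cB$ is the least level of a tuple in its support. If $\mu$ has level $k$ and $l<k$, then $u_l^{X_0}=u_l^{X_l}$ almost surely. Balance then gives
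\begin{equation}\label{eq:lower-levels}
G_l(\mu)=\E\bigl[u_l^{X_0}\cdot g(X_0,X_{-l})\bigr]-\E\bigl[u_l^{X_l}\cdot g(X_l,X_{-l})\bigr]=0\qquad(l<k).
\end{equation}
So at level $k$, it is enough to give agent $k$ a reason to tell the truth.

\subsection{Sandboxed Menus}

Let $W$ be the set of nonzero vectors of the form $u_i^\theta-u_i^b$. Choose $\beta>0$ so that all entries of $\unif+\beta w$ are at least $1/(2d)$ for all $w\in W$. Set
\[
\rho=\min_{w\in W}(\max w-\min w),\qquad D=\max_{w\in W}(\max w-\min w),\qquad \kappa=\min_{w\in W}\tfrac\beta2\|w\|_2^2 .
\]
For $w\in W$, let $e(w)$ be a fixed alternative that maximizes $w$, and let $e(0)=\unif$. For $\gamma\in[0,1]$ and $w\in W\cup\{0\}$, define the lottery
\[
y_\gamma(w)=(1-\gamma)\,e(w)+\gamma\,(\unif+\beta w).
\]
Its entries are at least $\gamma/(2d)$, and $y_\gamma(0)=\unif$.

A \emph{slice} of agent $k$ is a list $x_{-k}$ of reports that agree on the types of agents $1,\dots,k-1$. A state is \emph{admissible} for the slice if it gives those agents the same types. The \emph{reference} $r(x_{-k})$ is the most frequent entry of the slice, with ties broken by a fixed order. For an admissible $\theta$, write $w(\theta)=u_k^\theta-u_k^{r(x_{-k})}$, and call $\theta$ \emph{free} if $w(\theta)=0$.

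\begin{definition}
The outcome function $g$ is a \emph{$\gamma$-menu} on the slice $x_{-k}$ if $g(\theta,x_{-k})=y_\gamma(w(\theta))$ for every admissible $\theta$ that is not free. The \emph{price} of an admissible report $\theta$ is
\begin{equation}\label{eq:price}
p(\theta,x_{-k})=\underbrace{u_k^{r(x_{-k})}\cdot g(\theta,x_{-k})}_{\text{sandboxing charge}}+\underbrace{\tfrac{\gamma\beta}2\|w(\theta)\|_2^2}_{\text{scoring charge}} .
\end{equation}
\end{definition}

The two terms play the roles of the sandboxing payment and the directness bonus of \citet{Zhang23}.
\begin{enumerate}
\item The first term makes agent $k$ indifferent to the outcome when the others describe its type correctly. This is why free reports may be given arbitrary lotteries. When the others are wrong, truthful reporting gives $k$ nearly its best outcome net of this charge.
\item The second term, together with the part $\gamma\beta w$ of the lottery, is a quadratic scoring rule. It makes the incentive strict.
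\end{enumerate}
For admissible $\theta$ and $\theta'$, the gain at state $\theta$ from reporting $\theta$ instead of $\theta'$ is
\[
\Delta(\theta,\theta',x_{-k})=u_k^\theta\cdot\bigl(g(\theta,x_{-k})-g(\theta',x_{-k})\bigr)-p(\theta,x_{-k})+p(\theta',x_{-k}).
\]

\begin{lemma}\label{lem:menu}
Let $g$ be a $\gamma$-menu on a slice of agent $k$.
\begin{enumerate}
\item[(a)] Always $\Delta\ge-\gamma D$, and $\Delta=0$ if $u_k^\theta=u_k^{\theta'}$.
\item[(b)] Suppose that the lotteries of all free reports have all entries at least $\delta$, and that $\gamma\le\delta\rho/(D+\kappa)$. Then $\Delta\ge\gamma\kappa$ whenever $u_k^\theta\ne u_k^{\theta'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v=w(\theta)$ and $w=w(\theta')$. At state $\theta$, reporting $\theta$ has net payoff $(1-\gamma)\max v+\frac{\gamma\beta}2\|v\|_2^2$; this includes the case $v=0$. If $w=v$, then reporting $\theta'$ has the same net payoff.

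Suppose that $w\ne v$ and $w\ne0$. The net payoff of $\theta'$ is $(1-\gamma)\,v\cdot e(w)+\gamma\beta\,v\cdot w-\frac{\gamma\beta}2\|w\|_2^2$. Hence $\Delta\ge\frac{\gamma\beta}2\|v-w\|_2^2\ge\gamma\kappa$, because $v-w\in W$.

Finally, suppose that $w=0\ne v$. The net payoff of $\theta'$ is $v\cdot g(\theta',x_{-k})$. If all entries of this lottery are at least $\delta\ge0$, that payoff is at most $\max v-\delta\rho$. Since $\max v\le D$, we get $\Delta\ge\delta\rho-\gamma D$. This gives (a) with $\delta=0$, and it gives (b) by the bound on $\gamma$.
\end{proof}

The prices are a device for the analysis; the actual transfers come from Lemma~\ref{lem:transfers}. Suppose that $g$ is a menu, with some parameter, on every slice of agent $k$. If $\mu\in\cB$ has level $k$, then $X_{-k}$ is almost surely a slice for which $X_0$ and $X_k$ are admissible. The prices cancel by balance, so
\begin{equation}\label{eq:gain}
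G_k(\mu)=\E_\mu\,\Delta(X_0,X_k,X_{-k}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:virtual}]
Let $\delta_{n+1}>0$ be the smallest entry of any $f(\theta)$. For $k=n,\dots,1$, set $\gamma_k=\delta_{k+1}\rho/(D+\kappa)$ and $\delta_k=\gamma_k/(2d)$. Then $\delta_1\le\dots\le\delta_{n+1}\le1/d$. Define $g(\bar\theta)=f(\theta)$ and, for a profile $x$ of level $k$,
\[
g(x)=y_{\gamma_k}\bigl(u_k^{x_k}-u_k^{r(x_{-k})}\bigr).
\]
Consider a slice of agent $k$. An admissible report that is not free produces a profile of level $k$, so $g$ is a $\gamma_k$-menu. A free report produces a constant profile, or a profile of level above $k$, or the lottery $\unif$. In each case all entries of the lottery are at least $\delta_{k+1}$.

Now let $\mu\in\cB$ have level $k$. By \eqref{eq:gain} and Lemma~\ref{lem:menu}, $G_k(\mu)\ge\gamma_k\kappa\Pr[u_k^{X_0}\ne u_k^{X_k}]$. Some two entries of $X$ disagree on the type of $k$ with positive probability, so the right side is positive by Lemma~\ref{lem:balanced}(a). By \eqref{eq:lower-levels}, Lemma~\ref{lem:transfers} applies.
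\end{proof}

\section{Exact Implementation}

When $f(b)$ does not have full support, the construction above meets a real obstacle. Agent $k$ may have different types at $b$ and $\theta$ and yet be unable to expose $b$. The agent who can expose $b$ may be the one with the least weight in \eqref{eq:phi}. We first turn this obstacle into counterexamples, and then show how to overcome it for separating functions with at least four agents.

\subsection{Lower Bounds}

Both counterexamples rest on the following constraints, in which transfers do not appear.

\begin{lemma}\label{lem:constraints}
Consider a certified direct mechanism for $f$.
\begin{enumerate}
\item[(a)] If $f(b)\ne f(\theta)$, then $\sum_j\lambda_j(\theta)\,(u_j^\theta-u_j^b)\cdot\bigl(g(\bar b[j\to\theta])-f(b)\bigr)>0$.
\item[(b)] For every symmetric function $s:\Theta^{n+1}\to\R_{\ge0}$,
\begin{multline}\label{eq:swap}
\sum_{\theta,x}s(\theta,x)\,\Phi(\theta;x)\prod_{l}\lambda_l(x_l)\\
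=\sum_j\sum_{x_{-j}}\sum_{\{p,q\}}s(p,q,x_{-j})\,\lambda_j(p)\lambda_j(q)\Bigl(\prod_{l\ne j}\lambda_l(x_l)\Bigr)(u_j^p-u_j^q)\cdot\bigl(g(p,x_{-j})-g(q,x_{-j})\bigr),
\end{multline}
where $\{p,q\}$ ranges over unordered pairs of distinct states.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x=\bar b[j\to\theta]$. Then $\Phi(b;x)=\lambda_j(b)[U_j^b(\bar b)-U_j^b(x)]$. If $\lambda_j(b)>0$, this gives $U_j^b(x)\le U_j^b(\bar b)$. If $\lambda_j(b)=0$, then $x$ is correct at $b$, and the same inequality holds with equality. Hence $U_j^\theta(x)-U_j^\theta(\bar b)\le(u_j^\theta-u_j^b)\cdot(g(x)-f(b))$. Since $\bar b$ is incorrect at $\theta$, we have $\Phi(\theta;\bar b)>0$, and the claim follows.

(b) Expand $\Phi$. For fixed $j$ and $x_{-j}$, the terms with $(\theta,x_j)=(p,q)$ and $(\theta,x_j)=(q,p)$ have the same coefficient. Their transfers cancel, and their sum is the displayed term.
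\end{proof}

\begin{theorem}\label{th:three}
For $n\in\{2,3\}$, there is a responsive, Maskin monotonic function that is not implementable.
\end{theorem}

The agents in the example have almost identical preferences, and $f$ always selects their worst alternative. For each pair of states, a single agent can expose a lie, and only by a small margin. A pigeonhole argument finds a pair for which this agent has the least weight at both states.

\begin{proof}
Let $\Theta=[n+1]^n$, and let $h(\theta,\theta')$ be the first coordinate in which $\theta$ and $\theta'$ differ. There is an alternative $a_\theta$ for every state, and an alternative $z_{\theta,\theta'}$ for every ordered pair of distinct states. Set $f(\theta)=a_\theta$ and
\[
u_j^\theta(a_\theta)=-1,\qquad u_j^\theta(z_{\theta,\theta'})=\tfrac12+\tfrac14\mathbf 1\{j=h(\theta,\theta')\},\qquad u_j^\theta(z_{\theta',\theta})=-\tfrac12 ,
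\]
with all other utilities zero. Fix $\theta\ne\theta'$, and put $i=h(\theta,\theta')$ and $w_j=u_j^{\theta'}-u_j^\theta$. Then:
\begin{itemize}
\item $w_j(a_\theta)=1$ and $w_j(a_{\theta'})=-1$ for every $j$;
\item $\max w_i=5/4$ and $\min w_i=-5/4$, while $\max w_j=1$ and $\min w_j=-1$ for $j\ne i$;
\item $\|w_j-w_l\|_\infty\le1/4$ for all $j,l$.
\end{itemize}
In particular, $i$ exposes $\theta$ at $\theta'$. So $f$ is responsive and monotonic.

Suppose that $f$ has a certified mechanism. Color each state $\theta$ by an agent $i$ that minimizes $\lambda_i(\theta)$. Some color $i$ is used at least $(n+1)^n/n$ times. The grid consists of $(n+1)^{n-1}$ lines in direction $i$, so one of them contains two states $\theta,\theta'$ of color $i$. For this pair, $h(\theta,\theta')=i$.

Lemma~\ref{lem:constraints}(a) gives
\[
\sum_l\lambda_l(\theta')\bigl(w_l\cdot g(\bar\theta[l\to\theta'])-1\bigr)>0 .
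\]
The terms with $l\ne i$ are nonpositive, and the term with $l=i$ is at most $\lambda_i(\theta')/4$. Hence $\lambda_i(\theta')>0$. As this is the least weight at $\theta'$, all weights at $\theta'$ are positive, and $w_l\cdot g(\bar\theta[l\to\theta'])>3/4$ for every $l$. Exchanging $\theta$ and $\theta'$, all weights at $\theta$ are positive too, and $w_l\cdot g(\bar\theta'[l\to\theta])<-3/4$ for every $l$. By the third property above,
\begin{equation}\label{eq:signs}
w_j\cdot g(\bar\theta[l\to\theta'])>0>w_j\cdot g(\bar\theta'[l'\to\theta])\qquad\text{for all }j,l,l'.
\end{equation}

If $n=2$, then $\bar\theta[1\to\theta']=\bar\theta'[2\to\theta]$, contradicting \eqref{eq:signs}. If $n=3$, let $s$ be the indicator of the rearrangements of $(\theta,\theta,\theta',\theta')$. Each term on the right of \eqref{eq:swap} with $s\ne0$ is a positive multiple of $w_j\cdot(g(x')-g(x))$, where $x'$ has two entries $\theta'$ and $x$ has one. By \eqref{eq:signs}, all these terms are negative. But the left side of \eqref{eq:swap} is nonnegative, a contradiction.
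\end{proof}

Without responsiveness, adding agents does not help.

\begin{theorem}\label{th:everyn}
For every $n\ge2$, there is a Maskin monotonic function that is not implementable.
\end{theorem}

Here the obstacle is different. If no agent exposes a state $b$ at certain other states, then the mechanism can be forced to ignore disagreements among those states. An agent who wants to expose such a mixture of lies must then do so against their \emph{average}. This can be impossible even though each lie can be exposed separately. The construction and proof are in Appendix~\ref{app:everyn}.

\subsection{Upper Bound}\label{sec:upper}

\begin{theorem}\label{th:exact}
Let $n\ge4$. Then $f$ is separating if and only if it is implemented by a direct mechanism in which $\bar\theta$ is the unique CCE at every state $\theta$. Such a mechanism can be chosen to be certified.
\end{theorem}

Together with Proposition~\ref{prop:necessary}, this gives the analogue of Maskin's theorem.

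\begin{corollary}\label{cor:responsive}
Let $n\ge4$. A responsive function is implementable if and only if it is Maskin monotonic.
\end{corollary}

The construction treats three kinds of profiles. Besides constant profiles, there are \emph{near} profiles $\bar b[j\to\theta]$ with $\theta\ne b$. All remaining profiles are \emph{far}. A near profile must serve as a challenge to $b$, so its lottery may lie on the boundary of the simplex. On slices that contain such a lottery, we cannot promise a strict incentive. We will show that the other slices provide enough.

Define the \emph{anchor} of agent $k$ by $\alpha(1)=n$ and $\alpha(k)=1$ for $k\ge2$. A slice $x_{-k}$ is \emph{loose} if at most one of its entries differs from $x_{\alpha(k)}$, and \emph{firm} otherwise. For $\theta\ne b$, let $\mu_{b,\theta}\in\cB$ be the uniform law on the $n+1$ rearrangements of $(\theta,b,\dots,b)$. The following lemma is the combinatorial core of the proof. It is proven in Appendix~\ref{app:structure}.

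\begin{lemma}\label{lem:structure}
Let $n\ge4$, and let $\mu$ be a vertex of $\cB$ of level $k$. Then either $\mu=\mu_{b,\theta}$ for some $\theta\ne b$, or with positive probability $u_k^{X_0}\ne u_k^{X_k}$ and $X_{-k}$ is firm.
\end{lemma}

We now choose the parameters. Let $\mu_0>0$ be the least positive probability that any vertex of $\cB$ gives to any tuple. It depends only on $n$ and $|\Theta|$. Put $\delta_{n+1}=1/d$. For $k=n,\dots,1$, choose $\gamma_k,\gamma_k',\delta_k$ such that
\begin{equation}\label{eq:params}
\gamma_k=\frac{\delta_{k+1}\rho}{D+\kappa},\qquad 0<\gamma_k'\le\gamma_k,\qquad \gamma_k'D<\mu_0\gamma_k\kappa,\qquad \delta_k=\frac{\gamma_k'}{2d}.
\end{equation}
Then $\delta_1\le\dots\le\delta_{n+1}$. When choosing $\gamma_n'$, take it so small that in addition
\begin{equation}\label{eq:last}
w\cdot y_{\gamma_n'}(w)>w\cdot f(b)\qquad\text{whenever $n$ exposes $b$ at $\theta$ and }w=u_n^\theta-u_n^b .
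\end{equation}
This is possible because $w\cdot y_\gamma(w)\to\max w$ as $\gamma\to0$.

\begin{definition}[\textsc{SandboxedChallenge}]
The outcome function is defined as follows.
\begin{itemize}
\item On a constant profile, $g(\bar b)=f(b)$.
\item On a near profile, $g(\bar b[j\to\theta])=y_\gamma(u_j^\theta-u_j^b)$, with $\gamma=0$ if $j<n$ and $\gamma=\gamma_n'$ if $j=n$.
\item On a far profile $x$ of level $k$, $g(x)=y_\gamma(u_k^{x_k}-u_k^{r(x_{-k})})$, with $\gamma=\gamma_k$ if $x_{-k}$ is firm and $\gamma=\gamma_k'$ if $x_{-k}$ is loose.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:slices}
This outcome function is a menu on every slice of every agent $k$. On a loose slice, $\Delta\ge-\gamma_k'D$. On a firm slice, $\Delta\ge0$, and $\Delta\ge\gamma_k\kappa$ whenever the two reports give $k$ different types.
\end{lemma}
\begin{proof}
There are three cases.
\begin{enumerate}
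\item \emph{All entries of the slice equal $b$.} The slice is loose and has reference $b$. Every report other than $b$ gives a near profile. So $g$ is a $0$-menu if $k<n$ and a $\gamma_n'$-menu if $k=n$. Apply Lemma~\ref{lem:menu}(a).

\item \emph{The slice is loose but not constant.} It has $n-2\ge2$ entries equal to some $b$ and one other entry, so its reference is $b$. A report that is not free differs from $b$. The resulting profile has $n-2$ entries $b$ and two other entries, so it is far because $n\ge4$. Its level is $k$. Thus $g$ is a $\gamma_k'$-menu, and Lemma~\ref{lem:menu}(a) applies.

\item \emph{The slice is firm.} No report gives a constant profile. If a report gives a near profile $\bar b[j\to\theta]$, then $j=\alpha(k)$, since otherwise the slice would be loose. In that case both the report and the reference equal $b$, so the report is free. Hence all reports that are not free give far profiles of level $k$, and $g$ is a $\gamma_k$-menu.

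We claim that the lottery of every free report has all entries at least $\delta_{k+1}$. A far profile of level $k$ gives $\unif$ to a free report. A far profile of level $l>k$ has entries at least $\delta_l\ge\delta_{k+1}$. It remains to check the near profile $\bar b[\alpha(k)\to\theta]$. If $k=1$, its entries are at least $\gamma_n'/(2d)=\delta_n\ge\delta_2$. If $k\ge2$, then $\theta$ and $b$ belong to a slice of agent $k$, so they give agent $1$ the same type. The lottery is then $y_0(0)=\unif$. This proves the claim, and Lemma~\ref{lem:menu} finishes the proof. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Suppose that a mechanism as in the statement exists. Then $\bar b$ is a Nash equilibrium at $b$ and not at any $\theta\ne b$. By Proposition~\ref{prop:necessary}, $f$ is separating.

Conversely, let $f$ be separating. We verify the hypothesis of Lemma~\ref{lem:transfers} for \textsc{SandboxedChallenge}. Let $\mu$ be a vertex of $\cB$ of level $k$, and consider the two alternatives of Lemma~\ref{lem:structure}.

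In the second alternative, \eqref{eq:gain}, Lemma~\ref{lem:slices} and \eqref{eq:params} give
\[
G_k(\mu)\ge\mu_0\gamma_k\kappa-\gamma_k'D>0,
\]
and the earlier entries vanish by \eqref{eq:lower-levels}.

In the first alternative, $\mu=\mu_{b,\theta}$. Only the tuples with $\theta$ in position $0$ or $j$ contribute to $G_j$, so
\[
G_j(\mu)=\frac1{n+1}\,(u_j^\theta-u_j^b)\cdot\bigl(g(\bar b[j\to\theta])-f(b)\bigr).
\]
For $j<n$, the lottery $g(\bar b[j\to\theta])$ maximizes $u_j^\theta-u_j^b$. Hence $G_j(\mu)\ge0$, with strict inequality exactly when $j$ exposes $b$ at $\theta$. If no agent $j<n$ does so, then agent $n$ does, because $f$ is separating. In that case $G_n(\mu)>0$ by \eqref{eq:last}. So the first nonzero entry exists and is positive.
\end{proof}

\section{Conclusions and Future Research}

Virtual implementation survives when agents are only assumed to have no external regret. Maskin's characterization survives for responsive functions with at least four agents, and it fails if either hypothesis is removed. Several questions remain. First, is there a closed-form condition, or an efficient test, in the cases where monotonicity is insufficient? Second, our off-path transfers may be very large, while Proposition~\ref{prop:fines} only forces them to be of order $1/n$. What is the right size, and how does it trade off against the speed of convergence? Finally, we have kept the state fixed over time. It would be interesting to know what a fixed mechanism can guarantee when private types are drawn afresh in every round.

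\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:transfers}}\label{app:transfers}

The polytope $\cB$ has finitely many vertices. So for small enough $\eta>0$, the weights $\lambda_i=\eta^i$ satisfy $\sum_i\lambda_iG_i(\mu)>0$ at every vertex, and hence on all of $\cB$.

Work in the space of real functions on the nonconstant tuples $(\theta,x)\in\Theta^{n+1}$. Let
\[
\varphi(\theta,x)=\sum_i\lambda_i\,u_i^\theta\cdot\bigl(g(\theta,x_{-i})-g(x)\bigr).
\]
Let $V$ be the subspace of functions of the form $\sum_i\lambda_i[t_i(\theta,x_{-i})-t_i(x)]$, with $t_i:\Theta^n\to\R$ arbitrary. A distribution on nonconstant tuples is balanced exactly when it is orthogonal to $V$.

Suppose that $\varphi+V$ contains no strictly positive function. Separating this affine space from the open positive orthant gives a nonzero $\mu\ge0$ that is orthogonal to $V$ and satisfies $\mu\cdot\varphi\le0$. After scaling, $\mu\in\cB$ and $\sum_i\lambda_iG_i(\mu)\le0$, a contradiction. Hence there are transfers for which $\Phi(\theta;x)>0$ whenever $x\ne\bar\theta$, with the weights $\lambda_i(\theta)=\lambda_i$.

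Now subtract the number $t_i(\bar b)$ from $t_i(x)$ whenever all entries of $x_{-i}$ equal $b$. This correction depends only on $x_{-i}$, so it leaves $\Phi$ unchanged. It makes $\bar\theta$ correct at $\theta$, so the mechanism is certified. A CCE at $\theta$ has $\E\,\Phi(\theta;x)\le0$ and must therefore be concentrated on $\bar\theta$. Since a CCE exists, $\bar\theta$ is the unique one. \qed

\subsection{Proof of Lemma~\ref{lem:structure}}\label{app:structure}

Write $\tau(\theta)=u_k^\theta$ and $\alpha=\alpha(k)$. Assume that the second alternative fails, that is,
\begin{equation}\label{eq:loose}
\text{almost surely,}\quad\tau(X_0)\ne\tau(X_k)\ \Longrightarrow\ X_{-k}\text{ is loose.}
\end{equation}

\paragraph{Step 1: at most one entry has an odd type.}
Let $Q$ be any set of types, and let $Y_i=\mathbf 1\{\tau(X_i)\in Q\}$ for $0\le i\le n$. Suppose that $\sum_iY_i=s$ with positive probability for some $2\le s\le n-1$. By Lemma~\ref{lem:balanced}(b), every binary vector with $s$ ones then has positive probability. Choose one as follows. Put different values in positions $0$ and $k$. The remaining $n-1\ge3$ positions contain both values, and one of the values at least twice. Put the other value in position $\alpha$. For this vector, $\tau(X_0)\ne\tau(X_k)$ and at least two entries of $X_{-k}$ differ from $X_\alpha$, contradicting \eqref{eq:loose}.

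It follows that, in every tuple in the support, some type occurs at least $n$ times. Indeed, otherwise either some type occurs between $2$ and $n-1$ times, and we take $Q$ to be that type, or all types are distinct, and we take $Q$ to be two of them. Since $n\ge4$, we get the following consequence:
\begin{equation}\label{eq:odd}
\text{if $n-1$ entries have type $\tau^*$ and another entry does not, then the last entry has type $\tau^*$.}
\end{equation}

\paragraph{Step 2: conditioning on the odd entry.}
As $\mu$ has level $k$, some tuple in its support consists of a state $\theta$ and $n$ entries of a common type $\tau^*\ne\tau(\theta)$. For $0\le i\le n$, let $E_i$ be the event that $X_i=\theta$ and the other $n$ entries have type $\tau^*$.

Fix $i\ge1$ and a list $z$ of $n-1$ states of type $\tau^*$. Balance at $i$ says that $\Pr[X_0=\theta,X_{-i}=z]=\Pr[X_i=\theta,X_{-i}=z]$. By \eqref{eq:odd}, this reads
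\begin{equation}\label{eq:move}
\Pr[E_0,\ X_{-i}=z]=\Pr[E_i,\ X_{-i}=z].
\end{equation}
In particular, all the events $E_0,\dots,E_n$ have the same positive probability.

Next, conditional on $E_i$, the tuple $(X_0,X_{-i})$ is balanced for the $n-1$ agents other than $i$. To see this, fix $j\in[n]\setminus\{i\}$ and a profile $x$ with $x_i=\theta$ and all other entries of type $\tau^*$. The events $\{(X_j,X_{-j})=x\}$ and $\{(X_0,X_{-j})=x\}$ have equal probability. By \eqref{eq:odd}, both are almost surely contained in $E_i$. On $E_i$, the two profiles take only values $x$ of this form, which proves the claim.

By Lemma~\ref{lem:balanced}(a), therefore, for each $i\ge1$, any two of the entries of $(X_0,X_{-i})$ differ with the same conditional probability given $E_i$. Call this probability $q_i$.

\paragraph{Step 3: the other entries are equal.}
Choose distinct agents $j,l\notin\{k,\alpha\}$, using $n\ge4$. On $E_k$, the slice $X_{-k}$ is loose by \eqref{eq:loose}. So at most one of $X_j,X_l$ differs from $X_\alpha$, and
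\[
\Pr[X_j\ne X_l\mid E_k]=\Pr[X_j\ne X_\alpha\mid E_k]+\Pr[X_l\ne X_\alpha\mid E_k].
\]
That is, $q_k=2q_k$, so $q_k=0$. By \eqref{eq:move}, all entries of $X_{-k}$ coincide on $E_0$.

Now let $i\in[n]\setminus\{k\}$. There are two agents outside $\{i,k\}$. Their reports coincide on $E_0$, and so by \eqref{eq:move} they coincide on $E_i$. Hence $q_i=0$ as well. Applying \eqref{eq:move} once more, all entries of $X_{-i}$ coincide on $E_0$. Thus $X_1=\dots=X_n$ on $E_0$.

\paragraph{Step 4: conclusion.}
Pick $b$ such that $(\theta,b,\dots,b)$ has positive probability and belongs to $E_0$. By \eqref{eq:move} and $q_i=0$, the tuple with $\theta$ in position $i$ and $b$ elsewhere has positive probability for every $i$. So the support of $\mu$ contains that of $\mu_{b,\theta}$. For small $\varepsilon>0$, the law $(\mu-\varepsilon\mu_{b,\theta})/(1-\varepsilon)$ therefore lies in $\cB$. As $\mu$ is a vertex, $\mu=\mu_{b,\theta}$. \qed

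\subsection{Proof of Theorem~\ref{th:everyn}}\label{app:everyn}

\paragraph{The environment.}
Let $K=n^2+1$ and $L=n+1$. The alternatives are $o$, $o'$, and one alternative $z_H$ for each $n$-element set $H\subseteq[K]$. For each nonempty $S\subseteq[K]$ with $|S|\le n$, define a type $v^S$ by
\[
v^S(o)=v^S(o')=0,\qquad v^S(z_H)=L\cdot\mathbf 1\{S\not\subseteq H\}.
\]
These types are distinct, and $S\subseteq S'$ implies $v^S\le v^{S'}$ entrywise.

An \emph{ordinary} state is a tuple $(S_1,\dots,S_n)$ of such sets. In it, agent $j$ has type $v^{S_j}$, and $f$ selects $o$. There are also $n$ \emph{special} states $c_1,\dots,c_n$, at which $f$ selects $o'$. The utilities at $c_i$ are as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & $o$ & $o'$ & $z_H$\\ \toprule
agent $i$ & $0$ & $0$ & $1$\\
agent $j\ne i$ & $0$ & $-2L$ & $-L$\\ \bottomrule
\end{tabular}
\end{center}
Let $\theta=(S_1,\dots,S_n)$ be ordinary. Agent $i$ exposes $\theta$ at $c_i$, using any $z_H$ with $S_i\subseteq H$. Agent $i$ also exposes $c_i$ at $\theta$, using any $z_H$ with $S_i\not\subseteq H$. Hence $f$ is Maskin monotonic. Suppose, for a contradiction, that it has a certified mechanism.

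\paragraph{Step 1: all weights at ordinary states are positive.}
Let $\theta$ be ordinary. For $j\ne i$, the vector $u_j^\theta-u_j^{c_i}$ attains its maximum $2L$ at $o'=f(c_i)$. So in Lemma~\ref{lem:constraints}(a) with $b=c_i$, only the term of agent $i$ can be positive. Thus $\lambda_i(\theta)>0$ for every $i$.

\paragraph{Step 2: certain disagreements are ignored.}
Fix an ordinary state $b=(S_1,\dots,S_n)$. Let $C(b)$ be the set of ordinary states $(S_1',\dots,S_n')$ with $S_j'\subseteq S_j$ for all $j$. We claim that $g(x)=o$ for every $x\in C(b)^n$.

We use induction on the number $r$ of entries of $x$ that differ from $b$. The case $r=0$ is the truthful profile. For $r\ge1$, let $s$ be the indicator of the rearrangements of $(b,x_1,\dots,x_n)$. Consider a term on the right of \eqref{eq:swap} with $s\ne0$, indexed by $j$, $x'_{-j}$ and $\{p,q\}$.
\begin{itemize}
\item If neither $p$ nor $q$ equals $b$, then both profiles in the term have $r-1$ entries other than $b$. Both have outcome $o$, so the term is zero.
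\item If $q=b$, then $g(b,x'_{-j})=o$ by induction. The vector $u_j^p-u_j^b$ is nonpositive and vanishes at $o$, so the term is nonpositive.
\end{itemize}
All terms on the left of \eqref{eq:swap} are nonnegative, so they all vanish. By Step~1, $\Phi(b;x)=0$, and hence $g(x)=o$.

\paragraph{Step 3: a line on which one agent has the least weight.}
The ordinary states in which every $S_j$ is a singleton form a grid $[K]^n$. Color each of them by an agent of least weight. Some color $i$ is used at least $K^n/n$ times. So some line in direction $i$ contains at least $K/n>n$ states of color $i$. Let $\cL$ consist of $n+1$ of them.

Any $n$ states from $\cL$ lie in a common set $C(b)$: take the union of their $i$th coordinates and keep the other coordinates. By Step~2, $g(x)=o$ for all $x\in\cL^n$. For $p\in\cL$, put $\nu_j(p)=\lambda_j(p)/\lambda_i(p)$. Then $\nu_j(p)\ge1$ and $\nu_i(p)=1$.

\paragraph{Step 4: the contradiction.}
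Write $c=c_i$. On tuples with one entry $c$ and $n$ entries $p_1,\dots,p_n\in\cL$, set $s=\prod_l1/\lambda_i(p_l)$. Set $s=0$ on all other tuples. The left side of \eqref{eq:swap} is positive, because the profiles in $\cL^n$ are incorrect at $c$ and have positive coefficients. We show that the right side is nonpositive.

For $j\ne i$ and $x_{-j}\in\cL^{n-1}$, let $\omega_j(x_{-j})$ be the probability that $g(c,x_{-j})$ does not select $o$. Define
\[
\Omega_j=\lambda_j(c)\sum_{x_{-j}\in\cL^{n-1}}\omega_j(x_{-j})\prod_{l\ne j}\nu_l(x_l)\ \ge\ 0 .
\]
The terms on the right of \eqref{eq:swap} fall into three groups.
\begin{enumerate}
\item \emph{Agent $i$ and a pair $\{c,p\}$.} For fixed $x_{-i}$, these terms add up to a nonnegative multiple of
\[
\Bigl(\sum_{p\in\cL}(u_i^c-u_i^p)\Bigr)\cdot g(c,x_{-i}).
\]
The vector in parentheses vanishes at $o$ and $o'$. Each $H$ misses the $i$th coordinate of at least one of the $n+1$ states in $\cL$, so its entry at $z_H$ is at most $n+1-L=0$. This group is nonpositive.

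\item \emph{An agent $j\ne i$ and a pair $\{c,p\}$.} The vector $u_j^c-u_j^p$ vanishes at $o$ and is at most $-L$ elsewhere. Since $\sum_{p\in\cL}\nu_j(p)\ge n+1$, these terms add up to at most $-L(n+1)\Omega_j$.

\item \emph{A pair $\{p,q\}\subseteq\cL$, with $c$ reported by some other agent $j$.} The states of $\cL$ differ only in the type of $i$. So the term vanishes unless the pair belongs to agent $i$, and then $j\ne i$. The vector $u_i^p-u_i^q$ vanishes at $o$ and has entries in $[-L,L]$. Writing $x_{-ij}$ for the reports of the remaining agents, the inner product in the term is therefore at most $L\,(\omega_j(p,x_{-ij})+\omega_j(q,x_{-ij}))$. Each state of $\cL$ belongs to $n$ pairs, and $\nu_i=1$. So for each $j$, these terms add up to at most $Ln\,\Omega_j$.
\end{enumerate}
The right side of \eqref{eq:swap} is thus at most $-L\sum_{j\ne i}\Omega_j\le0$, a contradiction. By Theorem~\ref{th:revelation}, $f$ is not implementable. \qed

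\end{document}
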